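\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{assumpt}{Assumption}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\mco}{\mathcal{O}}

\title[Products of resonances]{Products of resonances and the generic order of growth in potential scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Christiansen on Schr\"odinger operators
in odd dimension $d\geq 3$: if the resonance-counting function has order $d$
for one member of a holomorphic family of compactly supported potentials, then
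it has order $d$ outside a pluripolar set of parameters. The proof works with
the product of the first $n$ resonances. It uses neither the scattering matrix
nor any estimate on the growth of a determinant.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the number of resonances of $\Delta+V$ on $\Real^d$, where
$d\geq 3$ is odd, $\Delta$ is the non-negative Laplacian, and
$V\in L^{\infty}_{\comp}(\Real^d;\Complex)$. Write $N_V(r)$ for the number of
resonances of modulus less than $r$, counted with multiplicity, and set
\[
\rho_V=\limsup_{r\to\infty}\frac{\log^+ N_V(r)}{\log r}.
\]
This is also the convergence exponent of the resonances. Our aim is to give a
simple explanation of the fact that $\rho_V=d$ for most potentials in a
holomorphic family, once this is known for one of them.

The resonances are the poles of the meromorphic continuation of
$R_V(\lambda)=(\Delta+V-\lambda^2)^{-1}$ from large $\Im\lambda$ to
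$\Complex$. Our general reference for them is \cite{d-z}. Zworski \cite{zwodd}
(see also \cite[Theorem 3.27]{d-z}) proved that
$N_V(r)\leq C_V(1+r^d)$ for each $V\in L^{\infty}_{\comp}(\Real^d;\Complex)$.
In particular,
\begin{equation}\label{eq:upper}
\rho_V\leq d.
\end{equation}
Equality holds for certain radial potentials \cite{zwrp}, while some non-zero
complex potentials have no resonances \cite{sownr}. The following is the main
theorem of Christiansen's paper \cite{polar}, in its stronger form
\cite[Theorem 4.3]{polar}.

\begin{thm}\label{thm:main}
Let $d\geq 3$ be odd and let $\Omega\subset\Complex^m$ be open and connected.
Let $V:\Omega\to L^{\infty}(\Real^d;\Complex)$ be holomorphic, with every
$V(z)$ supported in one fixed bounded set. If $\rho_{V(z_0)}=d$ for some
$z_0\in\Omega$, then
\[
E=\{z\in\Omega:\ \rho_{V(z)}\neq d\}
\]
is pluripolar.
\end{thm}

This includes the families $\sum_j f_j(z)V_j$ of \cite[Theorem 1.1]{polar}.
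It would be enough to assume that each $V(z)$ has compact support. Indeed, by
Baire's theorem a single ball then contains the supports for an open set of
$z$, and by analytic continuation it contains them for all $z$.

The proof in \cite{polar} studies the determinant of the scattering matrix in
a half-plane. It needs a high-energy estimate of the logarithmic derivative of
this determinant, growth bounds uniform in $z$, a half-plane Jensen formula,
and a factorization into canonical products. It then builds from the
determinant a plurisubharmonic function on the product of a parameter domain
with $\Complex$, to which the Lelong--Gruman theory of the order is applied.
Christiansen and Hislop \cite{ch-even,ch-survey} removed the factorization and
treated even dimensions as well, retaining the estimates and a construction of
the same kind. The method was carried over to manifolds hyperbolic near
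infinity in \cite{bchp}. Finer conclusions, under stronger hypotheses on
$V(z_0)$, were obtained in \cite{sectors,d-v,cunningham}, again through
estimates on the scattering determinant or its analogues.

We work with the resonances themselves. Let
$r_1(z)\leq r_2(z)\leq\cdots$ be their distances from a point far up the
imaginary axis. Then
\[
u_n(z)=-\log\big(r_1(z)\cdots r_n(z)\big)
\quad\text{satisfies}\quad
\limsup_{n\to\infty}\frac{u_n(z)}{n\log n}=-\frac{1}{\rho_{V(z)}}.
\]
Moreover $u_n$ is negative and plurisubharmonic, simply because the resonances
are the zeros of some function holomorphic in $(z,\lambda)$. A suitable series
formed from the $u_n$ is then $-\infty$ on $E$. The size of the holomorphic
function plays no role. We may therefore use a regularized Fredholm
determinant, although its rapid growth makes it unsuitable for the usual
counting arguments (see \cite[Section 1]{cuenin}). The only information we
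need about the number of resonances is \eqref{eq:upper}, for each potential
separately.

The complex analysis involved is classical in substance. The dependence of the
order on a parameter goes back to Lelong \cite{lelong}, and Ueda \cite{ueda}
studied the order of the zero sets in a holomorphic family.
Proposition~\ref{p:order} below could also be deduced from Jensen's formula
and \cite[Propositions 1.39 and 1.40]{l-g}. Lemma~\ref{l:psh} is a version for
zeros of Vesentini's theorem on the spectral radius \cite{vesentini}, and may
be seen as an instance of Kiselman's minimum principle \cite{kiselman}. The
idea of summing a subsequence is the standard one behind
\cite[Proposition 1.39]{l-g}; compare \cite[Section 5]{d-v}. What we add is
the observation that these ideas apply directly to the resonances, so that the
scattering theory can be dropped. We prove the lemmas and the proposition
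without appeal to the results just named.

Section~\ref{s:ca} contains the argument about zeros. Section~\ref{s:det}
recalls, with proof, the standard description of resonances as zeros of a
determinant. The two are combined in Section~\ref{s:proof}.

\section{Some facts about zeros of holomorphic families}\label{s:ca}

Let $U\subset\Complex^m$ be a domain, that is, open and connected. An upper
semicontinuous function $u:U\to[-\infty,\infty)$, $u\not\equiv-\infty$, is
\emph{plurisubharmonic} if on each complex line it satisfies the sub-mean
value inequality on all sufficiently small circles about each point. Such a
function also satisfies the sub-mean value inequality on balls. A decreasing
limit of plurisubharmonic functions is plurisubharmonic or identically
$-\infty$. As in \cite{polar}, a set $E$ is \emph{pluripolar} if each of its
points has a neighborhood $U$ carrying a plurisubharmonic function equal to
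$-\infty$ on $E\cap U$. These notions are treated in \cite{klimek,l-g}.

We shall use Puiseux's theorem, combined with Weierstrass preparation, in the
following form (e.g.\ \cite[Chapters 6 and 7]{fischer}). Suppose
$g(\zeta,\lambda)$ is holomorphic near $\{0\}\times\{|\lambda|\leq R\}$, and
$g(0,\cdot)$ has $\ell$ zeros in $|\lambda|<R$ and none on $|\lambda|=R$. Then
there are an integer $p\geq1$ and functions $\mu_1,\dots,\mu_\ell$ holomorphic
near $0$ such that, for small $t$, the zeros of $g(t^p,\cdot)$ in
$|\lambda|<R$ are $\mu_1(t),\dots,\mu_\ell(t)$. Zeros are always counted with
multiplicity.

Throughout this section we make the following assumption.

\begin{assumpt}[{\bf A}]
The function $f(z,\lambda)$ is holomorphic on $U\times\Complex$ and has no
zeros with $|\lambda|\leq 1$.
\end{assumpt}

Let $1<r_1(z)\leq r_2(z)\leq\cdots$ be the moduli of the zeros of
$f(z,\cdot)$, with $r_j(z)=\infty$ if there are fewer than $j$ zeros. Set
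\[
\nu(z,r)=\#\{j:\ r_j(z)\leq r\},\qquad
\rho(z)=\limsup_{r\to\infty}\frac{\log^+\nu(z,r)}{\log r},
\]
and
\[
u_n(z)=-\sum_{j=1}^n\log r_j(z)\in[-\infty,0).
\]

\begin{lemma}\label{l:psh}
Each $u_n$ is plurisubharmonic on $U$ or identically $-\infty$.
\end{lemma}

\begin{proof}
If $f(a,\cdot)$ has no zeros on $|\lambda|=R$, then by Rouch\'e's theorem
$\nu(z,R)$ is constant for $z$ near $a$, and there are no zeros on that circle
for such $z$. Hence each $r_j:U\to(1,\infty]$ is continuous, and so is
$u_n:U\to[-\infty,0)$.

We check the sub-mean value inequality at $a$ on the line $a+\Complex w$. It
is trivial if $u_n(a)=-\infty$. Otherwise choose $R>r_n(a)$ as above and apply
Puiseux's theorem to $f(a+\zeta w,\lambda)$. We have $\ell\geq n$, and no
$\mu_j$ vanishes. For small $t$,
\[
u_n(a+t^pw)=\max_{\substack{J\subset\{1,\dots,\ell\}\\ \#J=n}}\
\sum_{j\in J}\big(-\log|\mu_j(t)|\big).
\]
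This is a maximum of finitely many harmonic functions of $t$, so its value at
$t=0$ is at most its mean on $|t|=\epsilon$. That mean equals the mean of
$u_n(a+\zeta w)$ on $|\zeta|=\epsilon^p$.
\end{proof}

The next lemma recovers the order from the $u_n$. We use the conventions
$1/0=\infty$ and $1/\infty=0$.

\begin{lemma}\label{l:limit}
For every $z\in U$,
\[
\limsup_{n\to\infty}\frac{u_n(z)}{n\log n}=-\frac{1}{\rho(z)}.
\]
\end{lemma}

\begin{proof}
We omit $z$ from the notation. If there are finitely many zeros, both sides
are $-\infty$, so assume there are infinitely many. Call the left side $L$,
and note that $L\leq0$.

If $s>\rho$, then $j\leq\nu(r_j)\leq Cr_j^s$ for all $j$, with $C$ independent
of $j$. Multiplying these inequalities gives $\log n!\leq n\log C-su_n$. Since
$\log n!\sim n\log n$, we get $L\leq-1/s$.

If $0<s<\rho$, there are arbitrarily large $r$ with $\nu(r)\geq r^s$. For
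$n=\nu(r)$ we then have $u_n\geq-n\log r\geq-(n\log n)/s$. Thus $L\geq-1/s$.
Letting $s\to\rho$ proves the lemma.
\end{proof}

\begin{prop}\label{p:order}
Let $f$ satisfy (A). Suppose that $\rho(z_0)=\rho_0\in(0,\infty)$ for some
$z_0\in U$, and that $\rho(z)\leq\rho_0$ for all $z\in U$. Then there is a
plurisubharmonic function $\psi$ on $U$ with $\psi(z)=-\infty$ whenever
$\rho(z)<\rho_0$.
\end{prop}

\begin{proof}
Since $\rho_0>0$, every $u_n(z_0)$ is finite. By Lemmas~\ref{l:psh} and
\ref{l:limit}, the functions
\[
v_n=\frac{u_n}{n\log n}+\frac{1}{\rho_0},\qquad n\geq2,
\]
are plurisubharmonic and bounded above by $1/\rho_0$, and
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}v_n(z)=\frac{1}{\rho_0}-\frac{1}{\rho(z)}\leq0,
\end{equation}
with equality at $z_0$. If $X\subset U$ is compact and $X'\subset U$ is a
compact neighborhood of $X$, then the sub-mean value inequality on balls and
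dominated convergence give
\[
\sup_X v_n\leq C\int_{X'}\max(v_n,0)\longrightarrow0 .
\]
(This is Hartogs' lemma.)

Take compact sets $X_1\subset X_2\subset\cdots\subset U$ whose interiors cover
$U$. We can now choose $n_1<n_2<\cdots$ so that $v_{n_k}\leq2^{-k}$ on $X_k$
and $v_{n_k}(z_0)\geq-2^{-k}$. Set
\[
\psi=\sum_{k=1}^{\infty}\big(v_{n_k}-2^{-k}\big).
\]
On each $X_j$ the partial sums eventually decrease, and $\psi(z_0)\geq-2$.
Hence $\psi$ is plurisubharmonic on $U$. If $\rho(z)<\rho_0$, then by
\eqref{eq:limsup} the terms of the series at $z$ are eventually below a
negative constant, and $\psi(z)=-\infty$.
\end{proof}

\section{The resolvent and a regularized determinant}\label{s:det}

The material of this section is standard; compare \cite{g-s} and
\cite[Chapter 9]{simon}. We give the details because we need equality of
multiplicities for complex potentials.

For odd $d\geq3$, as a family of operators
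$L^2_{\comp}(\Real^d)\to H^2_{\loc}(\Real^d)$, the free resolvent
$R_0(\lambda)$ is entire, and $R_V(\lambda)$ is meromorphic on $\Complex$ with
polar parts of finite rank \cite[Theorems 3.1 and 3.8]{d-z}. If
$\sum_{j\geq1}A_j(\lambda-\lambda_0)^{-j}$ is the polar part at $\lambda_0$,
the multiplicity of the resonance $\lambda_0$ is the dimension of
\[
\mathcal{A}=\sum_{j\geq1}A_j\big(L^2_{\comp}(\Real^d)\big).
\]
For $\lambda_0\neq0$ this is also the rank of the residue
\cite[Section 3.2]{d-z}. The identities
\begin{equation}\label{eq:identities}
R_V(I+VR_0)=R_0,\qquad (I+VR_0)(I-VR_V)=I,\qquad (\Delta+V-\lambda^2)R_V=I
\end{equation}
hold on $L^2_{\comp}(\Real^d)$ for large $\Im\lambda$, and hence persist under
continuation.

Fix a ball $B$ containing the support of $V$, and regard $H=L^2(B)$ as a
subspace of $L^2_{\comp}(\Real^d)$. Let
\[
K=K_V(\lambda)=VR_0(\lambda):H\to H.
\]
The inclusion $H^2(B)\to L^2(B)$ has singular values $O(j^{-2/d})$. Therefore
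$K$ is a holomorphic function of $(V,\lambda)\in L^\infty(B)\times\Complex$
with values in the Schatten class of order $d$. With
$q(t)=\sum_{j=1}^{d-1}(-t)^j/j$, we have $(1+t)e^{q(t)}=1+t^dh(t)$ for an
entire function $h$. Thus $T=K^dh(K)$ is holomorphic with values in the trace
class, and the regularized determinant
\[
D_V(\lambda)=\det\big((I+K)e^{q(K)}\big)=\det(I+T)
\]
is holomorphic in $(V,\lambda)$. It vanishes exactly when $I+K$ is not
invertible. For $\Im\lambda>0$ and real $\xi$ we have
$|\xi^2-\lambda^2|\geq(\Im\lambda)^2$, so that
$\|K\|\leq\|V\|_\infty(\Im\lambda)^{-2}$. Consequently
\begin{equation}\label{eq:free}
D_V(\lambda)\neq0\quad\text{if}\quad\Im\lambda>\|V\|_\infty^{1/2}.
\end{equation}

\begin{lemma}\label{l:det}
In $\Complex\setminus\{0\}$, the zeros of $D_V$ are the resonances of
$\Delta+V$, with the same multiplicities.
\end{lemma}

\begin{proof}
Fix $\lambda_0\neq0$, and let $\mco$ be the space of germs at $\lambda_0$ of
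holomorphic $H$-valued functions. We show that both multiplicities equal
$\dim\mco/(I+K)\mco$.

For the determinant, note that $(I+K)\mco=(I+T)\mco$. Write
$H=H_1\oplus H_2$, with $\dim H_1<\infty$ and the block $I+T_{22}$ invertible
near $\lambda_0$. Block elimination replaces $I+T$ by $M\oplus(I+T_{22})$,
where $M(\lambda)$ is a holomorphic matrix on $H_1$. By the Smith normal form,
$M$ equals $\operatorname{diag}\big((\lambda-\lambda_0)^{k_j}\big)$ up to
invertible holomorphic factors. The order of vanishing of $D_V$ and the
dimension of the quotient are then both $\sum k_j$.

For the resolvent, define $\Phi:\mco\to\mathcal{A}$ by
$\Phi\varphi=\Res_{\lambda_0}R_V(\lambda)\varphi(\lambda)$. This map is onto,
since for $g\in L^2_{\comp}$ the first identity in \eqref{eq:identities} gives
\[
A_jg=-\Phi\big((\lambda-\lambda_0)^{j-1}VR_0(\lambda)g\big).
\]
The same identity shows that $\Phi$ vanishes on $(I+K)\mco$. Conversely,
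suppose $\Phi\varphi=0$, and put $y=R_V\varphi$ and
$y_k=\Res_{\lambda_0}(\lambda^2-\lambda_0^2)^ky$. The third identity gives
$y_{k+1}=(\Delta+V-\lambda_0^2)y_k$. Since $y_0=0$, all $y_k$ vanish. As
$\lambda^2-\lambda_0^2$ has a simple zero at $\lambda_0$, this means that $y$
has no pole there. So $\varphi-Vy\in\mco$, and by the second identity
$\varphi=(I+K)(\varphi-Vy)$. Hence $\mco/(I+K)\mco\cong\mathcal{A}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $B$ be a ball containing the supports of all the $V(z)$, and let $a\in E$.
Choose a domain $U$ containing $a$ and $z_0$, with compact closure in
$\Omega$. Set
\[
\tau=2+\sup_{z\in U}\|V(z)\|_\infty^{1/2},\qquad
f(z,\lambda)=D_{V(z)}(\lambda+i\tau).
\]
Then $f$ is holomorphic on $U\times\Complex$, and by \eqref{eq:free} it
satisfies (A). By Lemma~\ref{l:det}, the zeros of $f(z,\cdot)$ are, with
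finitely many exceptions, the resonances of $\Delta+V(z)$ translated by
$-i\tau$. Neither a translation nor finitely many points affect the order of a
counting function, so $\rho(z)=\rho_{V(z)}$.

By \eqref{eq:upper} and the hypothesis, $\rho(z)\leq d=\rho(z_0)$ on $U$.
Proposition~\ref{p:order} now gives a plurisubharmonic function on $U$ which
is $-\infty$ on $E\cap U$. Since $a\in E$ was arbitrary, $E$ is pluripolar.
\end{proof}

\end{document}
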